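\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{subspace}{Subspace Theorem}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\A{{\mathbb A}}
\newcommand\Pp{{\mathbb P}}
\newcommand\OS{{\mathcal O}_S}
\newcommand\cX{{\mathcal X}}
\newcommand\bx{{\mathbf x}}

\title{Divisibility between values of polynomials and integral points on surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the divisibility theorem of Corvaja and Zannier, which provides a simply connected surface whose integral points are never Zariski-dense. Apart from the Subspace Theorem, the proof uses only elementary algebra of ternary forms. It removes a transversality hypothesis and yields a stronger statement, symmetric in four pairs of forms. The same argument gives their two other divisibility theorems and their result on a cubic surface deprived of two triangles.
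\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Corvaja and Zannier \cite{cz10} on the integral points of the plane at which three given polynomials divide three others. The model case is the $S$-unit equation in three variables, where $x$, $y$ and $1-x-y$ are required to divide $1$. For general polynomials there are no units to work with, since the underlying surface can be simply connected.

\medskip

Throughout, $k$ is a number field, $S$ is a finite set of places including the archimedean ones, and $\OS$ is the ring of $S$-integers. Zeros of polynomials are taken over $\bar k$, and zeros of ternary forms in $\Pp_2(\bar k)$. Statements of \cite{cz10} are numbered as in the arXiv text of July 2009. Its central result, Theorem 2 there, is the following.

\begin{theorem}\label{main}
Let $f_i,g_i\in\OS[X,Y]$, $i=1,2,3$, be nonzero polynomials with $\deg f_i\geq\max\{1,\deg g_i\}$. Assume that
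\begin{itemize}
\item[(i)] no two of the curves $f_i=0$ meet at infinity;
\item[(ii)] $f_1,f_2,f_3$ have no common zero;
\item[(iii)] for $i\neq j$, the polynomials $f_i,f_j,g_i$ have no common zero.
\end{itemize}
Then the points $(x,y)\in\OS^2$ with $f_i(x,y)\mid g_i(x,y)$ for $i=1,2,3$ are not Zariski-dense in $\A^2$.
\end{theorem}

In \cite{cz10} the curves $f_i=0$ and $g_i=0$ are also assumed to meet transversely. This turns out to be unnecessary. The linear case leads to the example mentioned above (Corollary 2 and Theorem 3 of \cite{cz10}):

\begin{corollary}\label{simply}
Let $L_1,\dots,L_4\subset\Pp_2$ be lines in general position. For $i=1,2,3$ blow up a point $P_i\in L_i$ lying on no other $L_j$, and let $\cX$ be the complement of the strict transforms of the four lines. Then $\cX$ is simply connected and its $S$-integral points are not Zariski-dense.
\end{corollary}

The original proof of Theorem \ref{main} translates divisibility into integrality on a blow-up of the plane, and then applies the Main Theorem of \cite{cz04}. That theorem rests on the Subspace Theorem, the Riemann--Roch theorem and the Hodge index theorem. To apply it, one must weight the four boundary curves so that two competing inequalities hold, one of them involving a quadratic irrationality. Rousseau, Turchet and Wang \cite{rtw} later reproved several results of \cite{cz10}, among them the degeneracy in Corollary \ref{simply}, and extended them to higher dimension. They too work on blow-ups, where they estimate the constants in the inequality of Ru and Vojta \cite{rv}.

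We shall need no blow-ups, weights or Riemann--Roch theorem. The idea is to discard the special role of the line at infinity and to prove a stronger, symmetric statement, which we have not found in the literature. Two elements of $\OS$ are called coprime if they generate the unit ideal.

\begin{theorem}\label{four}
For $i=1,\dots,4$ let $F_i,G_i\in\OS[X,Y,Z]$ be nonzero forms without nonconstant common factor, with $\deg F_i\geq\max\{1,\deg G_i\}$. Assume that no three of the $F_i$ have a common zero. Then the points $P\in\OS^3$ such that $F_1(P),\dots,F_4(P)$ are pairwise coprime and $F_i(P)\mid G_i(P)$ for all $i$ are not Zariski-dense in $\Pp_2$.
\end{theorem}

For four general pairs of equal degree, the strict inequality required in \cite{cz04} becomes an equality, and no choice of weights repairs this. We count directly the forms lying in all four ideals $(F_i,G_i)^n$. The count shows a gain which that numerical condition misses, namely the term $(n^3-n)/6$ in (\ref{gain}) below.

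The way in which we apply the Subspace Theorem is not new. Bases adapted to two filtrations were introduced for this purpose in \cite{cz04}, and filtrations of spaces of forms in \cite{thue}. Our Proposition \ref{criterion}, which we prove in full, is a plane version of a criterion implicit in \cite{cz04} and developed by Levin \cite{levin}, Autissier \cite{aut} and Ru--Vojta \cite{rv}. Our contribution is the symmetric formulation, the choice of the spaces of forms and the counts.

\medskip

The two other divisibility theorems of \cite{cz10} follow from the same proposition. The first is Theorem 4 there, here without its irreducibility and transversality assumptions. The second is Theorem 6 there.

\begin{theorem}\label{five}
Let $F_1,\dots,F_5\in\OS[X,Y,Z]$ be forms of degree $d\geq1$, no three with a common zero. Let $G\in\OS[X,Y,Z]$ be a form of degree at most $d$, having no nonconstant factor in common with any $F_i$. Then the points $P\in\OS^3$ with $F_i(P)\mid G(P)$ for all $i$ are not Zariski-dense in $\Pp_2$.
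\end{theorem}

\begin{theorem}\label{polygon}
Let $r\geq6$ and let $F_i$, $i\in\Z/r\Z$, be ternary linear forms over $k$, any three of them independent. The points $P=(x:y:z)\in\Pp_2(k)$ which satisfy, for every $i$, the equality of fractional ideals
\begin{equation}\label{ideals}
F_i(P)\cdot(x,y,z)=\big(F_{i-1}(P),F_i(P)\big)\cdot\big(F_i(P),F_{i+1}(P)\big)
\end{equation}
are not Zariski-dense.
\end{theorem}

The case $r=6$ has a geometric counterpart, Theorem 1 of \cite{cz10}:

\begin{theorem}\label{cubic}
Let $H_1,H_2$ be plane sections of a smooth cubic surface over $k$, whose union consists of six lines, no three concurrent. Then the $S$-integral points on the complement of $H_1\cup H_2$ are not Zariski-dense.
\end{theorem}

The words ``no three concurrent'' are absent from the statement in \cite{cz10}, but the proof given there needs them, because it reduces to six lines in general position in the plane. We do not treat concurrent lines either; see the concluding remarks.

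\medskip

Section \ref{mainproof} contains the whole proof of Theorems \ref{main} and \ref{four}. Section \ref{others} proves Theorems \ref{five} and \ref{polygon}. Section \ref{geometry} deals with the surfaces of Corollary \ref{simply} and Theorem \ref{cubic}, and with entire curves.

\section{Proof of the main result}\label{mainproof}

We normalize the absolute values of $k$ so that the product formula holds. For $\bx\in k^N$ we put $\|\bx\|_v=\max_l|x_l|_v$ and $H(\bx)=\prod_v\|\bx\|_v$. Our only tool from Diophantine approximation is the theorem of Schmidt and Schlickewei \cite[\S7.2]{bg}. (It is usually stated with $C=1$; the general case follows by Northcott's theorem.)

\begin{subspace}
Let $N\geq2$ and $C,\varepsilon>0$. For each $v\in S$ let $L_{1v},\dots,L_{Nv}$ be independent linear forms in $N$ variables over $k$. The nonzero $\bx\in\OS^N$ with
$$\prod_{v\in S}\prod_{l=1}^N|L_{lv}(\bx)|_v\leq C\,H(\bx)^{-\varepsilon}$$
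lie in finitely many hyperplanes of $k^N$.
\end{subspace}

The following lemma and its proof are those of \cite[Lemma 3.2]{cz04}.

\begin{lemma}\label{basis}
Given two chains of subspaces in a finite-dimensional vector space $V$, some basis of $V$ contains a basis of every member of both chains.
\end{lemma}

\begin{proof}
We may assume that $V\neq0$ belongs to both chains. Let $V'$ be a hyperplane containing the proper members of the first chain. By induction, $V'$ has a basis adapted to the intersections of both chains with $V'$. Add a vector outside $V'$, taken from the smallest member of the second chain not contained in $V'$.
\end{proof}

If $V$ is a $k$-vector space of forms of a given degree and $F$ is a nonconstant form, we denote by $V[F^j]$ the subspace of forms divisible by $F^j$.

\begin{proposition}\label{criterion}
Let $F_1,\dots,F_r\in k[X,Y,Z]$, $r\geq3$, be forms of degree $d\geq1$, no three with a common zero, and put $\Phi=F_1\cdots F_r$. Let $n\geq1$ and let $V$ be a space of forms of degree $rnd$, with basis $A_1,\dots,A_N$, $N\geq2$. Assume that
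\begin{equation}\label{large}
\sum_{j\geq1}\dim V[F_i^j]>nN\qquad(i=1,\dots,r).
\end{equation}
Then the points $P\in\Pp_2(k)$ with $\Phi(P)\neq0$ and
$$\bx:=\Phi(P)^{-n}\big(A_1(P),\dots,A_N(P)\big)\in\OS^N$$
are not Zariski-dense.
\end{proposition}

\begin{proof}
We may discard the points with $\bx=0$. Implied constants will be independent of $P$. For $v\in S$ put
$$\delta_{iv}=\frac{|F_i(P)|_v}{\|P\|_v^d}\ll1,\qquad
\delta_v=\prod_{i=1}^r\delta_{iv}=\frac{|\Phi(P)|_v}{\|P\|_v^{rd}}.$$
Since $|A_l(P)|_v\ll\|P\|_v^{rnd}$, we have
\begin{equation}\label{size}
\|\bx\|_v\ll\delta_v^{-n}.
\end{equation}
By the Nullstellensatz, the largest of any three of the $\delta_{iv}$ is $\gg1$. So if $\delta_{av},\delta_{bv}$ are the two smallest, then $\delta_{av}\delta_{bv}\ll\delta_v$. Splitting the points into finitely many classes, we may assume that $a,b$ depend only on $v$.

Let $B_1,\dots,B_N$ be a basis given by Lemma \ref{basis} for the chains $V[F_a^j]$ and $V[F_b^j]$. Let $F_a^{\alpha_l}$ and $F_b^{\beta_l}$ be the highest powers of $F_a$ and $F_b$ dividing $B_l$. Then $\sum_l\alpha_l=\sum_{j\geq1}\dim V[F_a^j]\geq nN+1$, and likewise $\sum_l\beta_l\geq nN+1$. The forms $F_a,F_b$ are coprime, since a common component would meet a third curve $F_i=0$. Hence $F_a^{\alpha_l}F_b^{\beta_l}$ divides $B_l$, and
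$$|B_l(P)|_v\ll\delta_{av}^{\alpha_l}\delta_{bv}^{\beta_l}\|P\|_v^{rnd}.$$
Expressing the $B_l$ in terms of the $A_l$ gives $B_l(P)/\Phi(P)^n=L_{lv}(\bx)$, with independent linear forms $L_{lv}$, and
\begin{equation}\label{small}
\prod_{l=1}^N|L_{lv}(\bx)|_v\ll(\delta_{av}\delta_{bv})^{nN+1}\delta_v^{-nN}\ll\delta_v\ll\|\bx\|_v^{-1/n},
\end{equation}
the last step by (\ref{size}). As $\bx\in\OS^N$, we have $\prod_{v\in S}\|\bx\|_v\geq H(\bx)$. The Subspace Theorem therefore applies with $\varepsilon=1/n$, and $P$ is a zero of one of finitely many nonzero forms in $V$.
\end{proof}

To check (\ref{large}) for a given $i$, it suffices to find numbers $e_j\geq\dim V[F_i^j]/V[F_i^{j+1}]$ with
\begin{equation}\label{test}
\sum_{j=0}^{2n-1}(2n-j)\,e_j<nN.
\end{equation}
Indeed, one sums the inequalities $\dim V[F_i^j]\geq N-(e_0+\dots+e_{j-1})$ over $j=1,\dots,2n$.

\medskip

Let $R_m$ be the space of ternary forms of degree $md$ over $k$. Its dimension $\rho(m)=(md+1)(md+2)/2$ satisfies, for $m\geq1$,
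$$\rho(m)-\rho(m-1)=md^2+c,\qquad\text{where } c=d(3-d)/2\leq d^2.$$

\begin{lemma}\label{count}
Let $F,G$ be coprime forms of degree $d$, let $1\leq s<m$, and put $W=R_m\cap(F,G)^s$. Then
$$\dim W[F^j]/W[F^{j+1}]=(m-\max\{j,s\})\,d^2+c\qquad(0\leq j<m),$$
and $W$ has codimension $d^2s(s+1)/2$ in $R_m$.
\end{lemma}

\begin{proof}
We have $W=\sum_{j=0}^sF^jG^{s-j}R_{m-s}$. Write $R_{m-s}=M\oplus FR_{m-s-1}$, so that $\dim M=(m-s)d^2+c$. For $j<s$, the contribution of $FR_{m-s-1}$ to the $j$-th summand lies in the next summand. Thus
$$W=G^sM+FG^{s-1}M+\dots+F^{s-1}GM+F^sR_{m-s}.$$
Since $F,G$ are coprime, no nonzero element of $F^jG^{s-j}M$ is divisible by $F^{j+1}$. So $W[F^j]/W[F^{j+1}]\simeq M$ for $j<s$, while $W[F^j]=F^jR_{m-j}$ for $s\leq j\leq m$. This gives the formula. The corresponding quotients of $R_m$ have dimension $(m-j)d^2+c$, so the codimension of $W$ is $\sum_{j<s}(s-j)d^2$.
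\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Multiply $G_i$ by a power of a linear form over $\OS$ which is not a factor of $F_i$, so that $\deg G_i=\deg F_i$. Then raise each pair to a suitable power. We may thus assume that all eight forms have the same degree $d$. Put
$$V=R_{4n}\cap\bigcap_{i=1}^4(F_i,G_i)^n,\qquad N=\dim V.$$
By Lemma \ref{count}, with $s=n$ and $m=4n$,
$$N\geq\rho(4n)-2d^2n(n+1)\geq(6n^2-2n)\,d^2.$$
The quotient $V[F_i^j]/V[F_i^{j+1}]$ embeds in the corresponding quotient of $R_{4n}\cap(F_i,G_i)^n$. By the same lemma we may therefore take $e_j=(3n+1-\max\{0,j-n\})\,d^2$. Since $\sum_{t=0}^nt(n-t)=(n^3-n)/6$, we find
\begin{equation}\label{gain}
\sum_{j=0}^{2n-1}(2n-j)\,e_j=\Big(n(2n+1)(3n+1)-\frac{n^3-n}{6}\Big)d^2.
\end{equation}
So $nN$ exceeds this sum by at least $n(n^2-42n-7)d^2/6$, and (\ref{test}) holds with $n=43$.

For each $i$, every form in $V$ can be written as $\sum_jF_i^jG_i^{n-j}C_j$. Choose a basis $A_1,\dots,A_N$ of $V$, scaled so that all the forms $C_j$ involved have coefficients in $\OS$. At a point $P$ as in the statement, $F_i(P)^n$ then divides every $A_l(P)$. The $F_i(P)$ being pairwise coprime, $\Phi(P)^n$ divides every $A_l(P)$. Proposition \ref{criterion} concludes the proof.
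\end{proof}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{four}]
For $i\leq3$ let $F_i,G_i$ be the homogenizations of $f_i,g_i$. Put $F_4=Z$, $G_4=1$ and $P=(x,y,1)$. By (i) and (ii), no three of the $F_i$ have a common zero. A common component of $F_i=0$ and $G_i=0$ would meet $F_j=0$, for $j\leq3$, $j\neq i$, contrary to (i) or (iii). So $F_i,G_i$ are coprime.

By (iii) and the Nullstellensatz, after enlarging $S$ we have $1\in(f_i,f_j,g_i)$ in $\OS[X,Y]$ for $i\neq j$. If $f_i(x,y)\mid g_i(x,y)$, it follows that $f_i(x,y)$ and $f_j(x,y)$ are coprime. Since $F_4(P)=1$, Theorem \ref{four} applies.
\end{proof}

\section{Proofs of the other divisibility results}\label{others}

We keep the notation of \S\ref{mainproof} and disregard the points with $\Phi(P)=0$. Bases are scaled as in the proof of Theorem \ref{four}, so that the relevant ideal memberships hold over $\OS$.

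\begin{proof}[Proof of Theorem \ref{five}]
As before we may assume $\deg G=d$. Enlarge $S$ so that $\OS$ is principal and no three of the $F_i$ have a common zero modulo any prime of $\OS$. We may take the coordinates of $P$ to generate the unit ideal. Let $\mu$ be the least common multiple of the $F_i(P)$. Then $\mu\mid G(P)$. Moreover $\Phi(P)\mid\mu^2$, because each prime divides at most two of the $F_i(P)$. Put
$$m=3n+2,\qquad U=R_m\cap\bigcap_{i=1}^5(F_i,G)^2,\qquad V=G^{2n-2}U\subset R_{5n}.$$
The values at $P$ of a basis of $U$ are divisible by $\mu^2$. Those of the corresponding basis of $V$ are then divisible by $\mu^{2n}$, hence by $\Phi(P)^n$.

By Lemma \ref{count}, $U$ has codimension at most $15d^2$ in $R_m$. Hence $\dim V[F_i^j]\geq\rho(m-j)-15d^2$ for $0\leq j\leq m$, while $N\leq\rho(m)$. Therefore
$$\sum_{j\geq1}\dim V[F_i^j]-nN\geq\sum_{t=0}^{m-1}\rho(t)-15d^2m-\frac{m-2}{3}\rho(m)=\frac{d(d+3)}{12}m^2+O(m).$$
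This is positive for large $n$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon}]
Let $P_i$ be the point $F_i=F_{i+1}=0$. Take $n=2$ and let $V$ consist of the forms of degree $2r$ vanishing to order at least $4$ at every $P_i$, that is, lying in every ideal $(F_i,F_{i+1})^4$. Each point imposes ten linear conditions, so
$$N\geq(2r+1)(r+1)-10r=2r^2-7r+1.$$
If $F_i^jB\in V$ with $j\leq3$, the restriction of $B$ to the line $F_i=0$ is a binary form of degree $2r-j$ vanishing to order at least $4-j$ at $P_{i-1}$ and $P_i$. So we may take $e_j=2r-j+1-2(4-j)=2r-7+j$. The left side of (\ref{test}) is then $20r-60$, and
$$2N-(20r-60)\geq2(r-6)(2r-5)+2>0.$$

It remains to check integrality. Enlarge $S$ so that $\OS$ is principal, the $F_i$ are defined over $\OS$, and any three of them have unit determinant. Choose coordinates of $P$ generating the unit ideal, and let $\gamma_i$ generate $(F_i(P),F_{i+1}(P))$. No prime divides three of the $F_i(P)$, so the $\gamma_i$ are pairwise coprime. Each $\gamma_i^4$ divides $A_l(P)$, hence so does $\prod_i\gamma_i^4$. By (\ref{ideals}) this product equals $\Phi(P)^2$ up to a unit, and Proposition \ref{criterion} applies.
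\end{proof}

\section{Geometry of two open surfaces}\label{geometry}

We enlarge $k$ so that all the points and lines below are defined over it. We use one standard property of integral points on a variety: after enlarging $S$, any finitely many regular functions take $S$-integral values at them.

\begin{proof}[Proof of Corollary \ref{simply}]
Take $L_4$ as the line at infinity. For $i\leq3$ let $f_i=0$ define $L_i$, and let $g_i=0$ define another line through $P_i$. Conditions (i)--(iii) hold, and the functions $x$, $y$, $g_i/f_i$ are regular on $\cX$. So Theorem \ref{main} gives the degeneracy.

For the topological assertion we use the argument indicated in \cite{cz10} and \cite{rtw}. The set $\C^2\setminus(L_1\cup L_2\cup L_3)$ is Zariski-open in the smooth surface $\cX$, so its fundamental group maps onto that of $\cX$. As $\C^2$ is simply connected, the former group is normally generated by one small loop around each of the three lines. For the loop around $L_i$ take the boundary of a small disc centred at $P_i$ in the line $g_i=0$. The strict transform of this disc lies in $\cX$, so the loop is contractible in $\cX$.
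\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
We recall the classical description of the $27$ lines (see \cite[V.4]{har}). The surface is the blow-up of six points $P_1,\dots,P_6\in\Pp_2$, no three collinear. Its lines are the exceptional curves $a_i$, the transforms $b_i$ of the conics through the five points other than $P_i$, and the transforms $c_{ij}$ of the lines $P_iP_j$. Any two skew lines can be taken as $a_1,b_1$ in a suitable such model.

Each of the $21$ lines outside $H_1\cup H_2$ meets exactly one line of $H_1$ and one of $H_2$. So two of them, $m$ and $m'$, meet the same $\ell_1\subset H_1$ and the same $\ell_2\subset H_2$. They are skew. Otherwise they would lie in a plane section $m+m'+m''$, and $\ell_i\cdot(m+m'+m'')=1$ would force $\ell_1=m''=\ell_2$. Take $m=a_1$ and $m'=b_1$. Each of our six lines meets both or neither of them, so it is one of the $c_{ij}$. Two distinct lines of this type meet only if their index pairs are disjoint. Thus $H_1,H_2$ define two partitions of $\{1,\dots,6\}$ into pairs, with no pair in common, and together these form a hexagon.

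After renumbering, the six lines are the transforms of the lines $P_{i-1}P_i$, $i\in\Z/6\Z$, with equations $F_i=0$. Each $P_i$ lies on just two of these, so by our hypothesis no three of them are concurrent in the plane. Let $V$ be the space in the proof of Theorem \ref{polygon}, with $r=6$; it satisfies (\ref{large}) with $n=2$. As $\Phi^2$ vanishes to order exactly $4$ at each $P_i$, the functions $A_l/\Phi^2$ have no pole along the $a_i$. They are therefore regular outside $H_1\cup H_2$, and Proposition \ref{criterion} applies.
\end{proof}

\noindent{\bf Concluding remarks.} (1) The argument also covers entire curves. We use Cartan's theorem in the form given by Vojta \cite{vojta}. It states that if $\bx:\C\to\Pp_{N-1}$ is holomorphic and linearly nondegenerate, with characteristic function $T$, and $\varepsilon>0$, then
$$\int_0^{2\pi}\max\,\log\frac{\|\bx(te^{i\theta})\|^N}{\prod_l|L_l(\bx(te^{i\theta}))|}\,\frac{d\theta}{2\pi}\leq(N+\varepsilon)T(t)$$
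for $t$ outside a set of finite measure. Here the maximum is taken over a given finite set of bases $L_1,\dots,L_N$ of linear forms.

In the setting of Proposition \ref{criterion}, over $\C$, suppose that $P:\C\to\Pp_2$ is holomorphic with Zariski-dense image and that the coordinates of $\bx$ are entire. Then $\bx$ is linearly nondegenerate. By (\ref{small}) and Jensen's formula the integral is at least $(N+1/n)T(t)-O(1)$, which is impossible since $T$ is unbounded. It follows that, for complex polynomials as in Theorem \ref{main}, two entire functions $\varphi,\psi$ are algebraically dependent whenever the three quotients $g_i(\varphi,\psi)/f_i(\varphi,\psi)$ are entire. Likewise, the surfaces of Corollary \ref{simply} and Theorem \ref{cubic} carry no Zariski-dense entire curve.

\smallskip

(2) Allowing concurrent lines in Theorem \ref{cubic} leads to a problem of a different order. On the smooth surface $z^3+w^3=us(u+s)$, each of the planes $u=0$ and $s=0$ cuts out three concurrent lines. Suppose that $a^3+b^3=1+u$ with $a,b\in\OS$ and $u\in\OS^*$. In a fixed finite extension of $k$ we can write $u=t^3$, and $(z:w:u:s)=(ta:tb:u:1)$ is an integral point on the complement of the six lines. Degeneracy on this surface would therefore imply Vojta's conjecture on integral points for the complement of the Fermat cubic and a coordinate line in $\Pp_2$. As far as we know, that case is open.

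\end{document}
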